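\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rm}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Hypersurfaces and their mod $p$ cohomology]{Hypersurfaces over a fixed finite field and the size of their mod $p$ cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a finite field $\F_q$ of characteristic $p$, and ask how large the mod $p$ cohomology of a projective hypersurface over $\F_q$ can be as its degree $d$ grows. In every dimension, the largest possible dimension of an eigenspace of the Hasse--Witt matrix, for a nonzero eigenvalue, is asymptotic to the size of the matrix divided by $\log_q d$. For smooth hypersurfaces, we determine the dimensions of all the mod $p$ logarithmic cohomology groups up to an error of this order. In particular, for a smooth surface with invertible Hasse--Witt matrix, the $p$-torsion of the Brauer group has rank $O(d^3/\log d)$.
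\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Our subject is the analogue for hypersurfaces, at the characteristic, of the conjecture that class groups have little torsion of a given prime order. The first section formulates the problem and proves some preliminary lemmas, and the second gives a criterion for a space of cohomology classes to be small. The third section uses it to find the maximal order of the eigenspaces of Hasse--Witt matrices (Theorem \ref{extremal}). The last section treats the logarithmic cohomology of smooth hypersurfaces (Theorem \ref{logthm}) and the Brauer groups of surfaces (Theorem \ref{brauer}). We prove nothing about torsion prime to the characteristic.

\section{The problem, and some preliminary lemmas}
Throughout, $q=p^f$ is a power of a prime $p$, $k$ is an algebraic closure of $\F_q$, and $n\ge1$ is an integer. All implied constants depend only on $n$ and $q$. We denote by $X\subset\PP^{n+1}$ the subscheme defined by a nonzero form of degree $d\ge n+2$ in $\F_q[x_0,\dots,x_{n+1}]$. For the moment, $X$ may be singular, reducible or nonreduced. We put
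$$h:=\binom{d-1}{n+1},\qquad \epsilon(d):=\frac{\log\log d}{(\log d)^2}.$$

Raising sections to the $q^{\mathrm{th}}$ power gives $\F_q$-linear maps from $H^n(X,\sO(t))$ to $H^n(X,\sO(qt))$. We extend these $k$-linearly to maps
$$\Phi:M_t\to M_{qt},\qquad M_t:=H^n(X,\sO(t))\otimes_{\F_q}k\quad(t\ge0).$$
For any monomial $w$ we have $\Phi(w\eta)=w^q\Phi(\eta)$. The endomorphism $\Phi$ of $M_0$ is the Hasse--Witt operator of $X/\F_q$, cf.\ \cite{Ka}. For $\lambda\in k^\times$, we define
$$\mu_\lambda(X):=\dim_k\ker(\Phi-\lambda\mid M_0).$$
The maximum of these numbers is the number of invariant factors of the invertible part of $\Phi$.

\begin{lem}\label{coherent}
We have $\dim M_0=h$, and $\dim M_t\le h$ for all $t\ge0$. For any nonzero form $\Delta$ of degree $D$, the kernel of $\Delta:M_0\to M_D$ has dimension at most $(n+1)Dh/(d-1)$.
\end{lem}
\begin{proof}
For $t\ge0$, the sheaf $\sO(t)$ on $\PP^{n+1}$ has no higher cohomology. Hence $M_t$ is $H^{n+1}(\PP^{n+1}_k,\sO(t-d))$, the dual of the space of forms of degree $d-t-n-2$. This gives the first two assertions. Multiplication by $\Delta$ is injective on forms, so $M_0\to M_D$ is onto. Finally, each difference $\dim M_t-\dim M_{t+1}$ is at most $\binom{d-2}{n}=(n+1)h/(d-1)$.
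\end{proof}

All cohomology groups below are \'etale cohomology groups of the scheme $X$ itself, and not of $X\otimes k$, unless we say otherwise.

\begin{lem}\label{AS}
The group $H^{n+1}(X,\F_p)$ has dimension $\mu_1(X)$. So does $H^n(X,\F_p)$ if $n\ge2$.
\end{lem}
\begin{proof}
We have $H^a(X,\F_q)=H^a(X,\F_p)\otimes\F_q$. Now use the exact sequence $0\to\F_q\to\sO\to\sO\to0$ given by $s\mapsto s^q-s$, and the vanishing of $H^a(X,\sO)$ for $a\ne0,n$.
\end{proof}

\begin{rmk}
Trivially $\mu_\lambda(X)\le h$, and we will see that equality can hold when $d\le q$. The problem is to decide whether $\mu_\lambda(X)=o(h)$ when $q$ is fixed and $d$ grows, and if so, to find its maximal order.

In dimension zero, the fixed space of Frobenius counts the distinct irreducible factors of a polynomial \cite{Be}, and the maximal order is classically $d/\log_qd$. For a smooth curve, $\mu_1$ is the $p$-rank of the class group. That class groups of fields of bounded degree have $\ell$-torsion of order $O(|\mathrm{Disc}|^\varepsilon)$ is a conjecture going back to Brumer--Silverman \cite{B-S}, Duke \cite{Du} and Zhang \cite{Zh}; see \cite{E-V} and \cite{BSTTTZ} for partial results. In dimension at least two, we know of no published bound $o(h)$. We also do not know of a place where the question is printed as a conjecture in that generality.
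\end{rmk}

For the rest of this section, $X$ is smooth. By \cite{De-CI}, the Hodge numbers $h^{j,a}:=\dim H^a(X,\Omega^j)$ are those of a smooth complex hypersurface of the same degree and dimension. Thus $h^{j,a}\le1$ for $j+a\ne n$, and $h^{j,n-j}=O(d^{n+1})$.

Denote by $F$ the absolute ($p^{\mathrm{th}}$ power) Frobenius of $X$, and by
$$B^j\subset Z^j\subset F_\star\Omega^j$$
the $\sO$-modules of exact and of closed $j$-forms. Their formation commutes with finite extension of the ground field. We have $B^0=0$, and exact sequences of locally free $\sO$-modules
\begin{equation}\label{cartier}
0\to B^j\to Z^j\xrightarrow{C}\Omega^j\to0,\qquad
0\to Z^j\to F_\star\Omega^j\to B^{j+1}\to0,
\end{equation}
in which $C$ is the Cartier operator. The inclusion $\iota:Z^j\to\Omega^j$ is $p$-linear. The \'etale sheaf $\nu(j)$ of logarithmic $j$-forms sits in an exact sequence \cite[\S1]{Mi}
\begin{equation}\label{logseq}
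0\to\nu(j)\to Z^j\xrightarrow{\iota-C}\Omega^j\to0.
\end{equation}
For example, $\nu(0)=\F_p$ and $\nu(1)=\G_m/\G_m^p$. By \cite{G-L}, the $H^a(X,\nu(j))$ are the \'etale motivic cohomology groups of $X$ with $\Z/p$ coefficients.

\begin{lem}{\rm (Multiplication Lemma)}\label{mult}
There is a constant $c=c(n,p)$ with the following property. Let $\sE$ be one of the sheaves $\Omega^j$ or $Z^j$, and let $G\in\F_p[x_0,x_1]$ be a nonzero form of degree $D\le d$. Then for every $a$, the kernel and the cokernel of
$$G:H^a(X,\sE)\to H^a(X,\sE(D))$$
have $\F_q$-dimension at most $cDd^n$.
\end{lem}
\begin{proof}
In this proof, constants depend only on $n$ and $p$. After a finite extension of the ground field, $G$ is a product of $D$ linear forms. Let $L$ be one of them. Because $X$ is geometrically integral of degree $\ge2$, $L$ cuts out a Cartier divisor $H$ on $X$, which is a hypersurface of degree $d$ in $\PP^n$. For a coherent sheaf, write $\beta$ for the sum of the dimensions of its cohomology groups. By the sequence
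$$0\to\sE(t-1)\xrightarrow{L}\sE(t)\to\sE(t)|_H\to0,$$
it suffices to prove that $\beta(\sE(t)|_H)=O(d^n)$ for $|t|\le d$.

Call a locally free sheaf $\sE$ \emph{moderate} if, for each $A$, we have $\beta(\sE(t)|_H)=O_A(d^n)$ for $|t|\le Ad$. This property is unchanged by twisting by $\sO(\pm1)$ or $\sO(\pm d)$. If two terms of a short exact sequence of locally free sheaves are moderate, so is the third, because the sequence stays exact on $H$.

The sheaf $\sO_X$ is moderate, since
$$\beta(\sO_H(t))\le\beta(\sO_{\PP^n}(t))+\beta(\sO_{\PP^n}(t-d)).$$
Write $\PP$ for $\PP^{n+1}$. The Euler and conormal sequences
$$0\to\Omega^j_{\PP}|_X\to\sO_X(-j)^{\oplus\binom{n+2}{j}}\to\Omega^{j-1}_{\PP}|_X\to0,$$
$$0\to\Omega_X^{j-1}(-d)\to\Omega^j_{\PP}|_X\to\Omega^j_X\to0$$
show, by induction on $j$, that each $\Omega_X^j$ is moderate. Next, $(F_\star\Omega^j)(t)|_H$ is the direct image by $F$ of the cokernel of $L^p:\Omega^j(pt-p)\to\Omega^j(pt)$. This cokernel is a successive extension of the sheaves $\Omega^j(pt-b)|_H$, $0\le b<p$. So $F_\star\Omega^j$ is moderate. By (\ref{cartier}) and induction on $j$, so are $B^j$ and $Z^j$.
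\end{proof}

Now fix $j$ with $0\le j\le n$, and put
$$V_t:=H^{n-j}(X,Z^j(t)),\qquad U_t:=H^{n-j}(X,\Omega^j(t)).$$
We have additive maps $C:V_t\to U_t$ and $\iota:V_t\to U_{pt}$ which satisfy, for any form $w$,
\begin{equation}\label{rules}
C(w\eta)=wC(\eta),\qquad\iota(w\eta)=w^p\iota(\eta).
\end{equation}
In particular, $\iota-C:V_0\to U_0$ defines a homomorphism of vector groups over $\F_q$. We denote its kernel by $\sG$, and define
$$\delta_j=\delta_j(X):=\dim\sG.$$
This is the dimension of the unipotent group which appears in the work of Artin \cite{Ar} and Milne \cite{Mi}. It depends only on $X\otimes k$. The tangent space of $\sG$ is the kernel of $C$, so by (\ref{cartier}) we have
\begin{equation}\label{deltabound}
\delta_j\le\dim H^{n-j}(X,B^j).
\end{equation}
In particular, all the $\delta_j$ vanish if $X$ is ordinary, i.e., if the sheaves $B^j$ have no cohomology.

For $s\ge1$ and $t\ge0$, we define the $\F_p$-space of \emph{chains}
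$$K_s(t):=\Bigl\{(\eta_b)\in\bigoplus_{b=0}^{s-1}V_{p^bt}\ \Bigm|\ C\eta_b=\iota\eta_{b-1}\text{ for }1\le b<s\Bigr\}.$$

\begin{lem}{\rm (Chain Lemma)}\label{chain}
We have the following results.
\begin{enumerate}[\rm(i)]
\item $\dim_{\F_p}\sG(\F_q)\ge f\delta_j$.
\item $\dim_{\F_p}K_s(0)\le f(s\delta_j+h^{j,n-j})$.
\item If $D:=t(1+p+\dots+p^{s-1})$ is at most $d$, then
$$\dim_{\F_p}K_s(t)\le f(s\delta_j+h^{j,n-j}+2cDd^n).$$
\end{enumerate}
\end{lem}
\begin{proof}
The identity component of $\sG_{red}$ is a smooth connected unipotent group over a perfect field, so as a variety it is an affine space of dimension $\delta_j$. Therefore
\begin{equation}\label{points}
q^{s\delta_j}\le\#\sG(\F_{q^s})\le q^{s\delta_j}\cdot\#\pi_0(\sG\otimes k).
\end{equation}
This gives (i).

For (ii), put $\kappa_s:=\dim_{\F_p}K_s(0)$. For $s\ge2$, a chain of length $s+1$ is the same as a pair of chains of length $s$ which overlap in a chain of length $s-1$. So $K_{s+1}(0)$ is the kernel of a linear map $K_s(0)^2\to K_{s-1}(0)$, and
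$$\kappa_{s+1}-\kappa_s\ge\kappa_s-\kappa_{s-1}.$$
These differences are integers bounded by $\kappa_1$. Hence they are eventually equal to their maximum $\kappa$, and $\kappa_s/s$ tends to $\kappa$.

To find $\kappa$, take $s$ prime to $f$, so that $\F_{q^s}=\F_q\otimes_{\F_p}\F_{p^s}$. Multiplying differential forms by constants, we identify $\sG(\F_{q^s})$ with the kernel of
$$V_0\otimes_{\F_p}\F_{p^s}\to U_0\otimes_{\F_p}\F_{p^s},\qquad
\eta\otimes z\mapsto\iota\eta\otimes z-C\eta\otimes z^{1/p}.$$
Let $(z^{p^b})_{b\in\Z/s}$ be a normal basis of $\F_{p^s}/\F_p$. Then $\sum_b\eta_b\otimes z^{p^b}$ is in this kernel if and only if $C\eta_b=\iota\eta_{b-1}$ for all $b\in\Z/s$. Thus $\sG(\F_{q^s})$ is the subspace of $K_s(0)$ cut out by one more equation, with values in $U_0$. Its codimension is bounded independently of $s$, and (\ref{points}) gives $\kappa=f\delta_j$. It follows that $\kappa_s\le\kappa_1+(s-1)f\delta_j$ for every $s$. Finally, $\delta_j\ge\dim_{\F_q}V_0-\dim_{\F_q}U_0$, that is, $\kappa_1\le f(\delta_j+h^{j,n-j})$. This proves (ii).

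For (iii), note that $K_s(t)$ is the kernel of
$$\Psi_t:\bigoplus_{b=0}^{s-1}V_{p^bt}\to\bigoplus_{b=1}^{s-1}U_{p^bt},\qquad
(\eta_b)\mapsto(C\eta_b-\iota\eta_{b-1}).$$
Multiplying the $b^{\mathrm{th}}$ component by $x_0^{p^bt}$, we get a map $\alpha$ from the source of $\Psi_0$ to that of $\Psi_t$, and a map $\alpha'$ between their targets. By (\ref{rules}), $\Psi_t\alpha=\alpha'\Psi_0$. So the intersection of $K_s(t)$ with the image of $\alpha$ is a quotient of $\ker(\alpha'\Psi_0)$, and
$$\dim K_s(t)\le\dim K_s(0)+\dim\ker\alpha'+\dim\coker\alpha.$$
By Lemma \ref{mult}, each of the last two terms is at most $fcDd^n$.
\end{proof}

\section{A criterion for smallness}
Let $Q\ge2$ and $r\ge1$ be integers. We put
$$m:=r-1,\qquad w_a:=x_0^ax_1^{m-a}\quad(0\le a<r).$$
By Vandermonde's formula,
$$\Delta:=\det\bigl(w_a^{Q^b}\bigr)_{0\le a,b<r}
=\prod_{0\le b<b'<r}\bigl(x_0^{Q^{b'}}x_1^{Q^b}-x_0^{Q^b}x_1^{Q^{b'}}\bigr).$$
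Over any field, this is a nonzero form of degree
$$D=m(1+Q+\dots+Q^{r-1})\le rQ^r.$$

\begin{lem}\label{criterion}
Let $K$ be a field, $\bigoplus_{t\ge0}N_t$ a graded $K[x_0,x_1]$-module, and $E\subset N_0$ a subspace of finite dimension. Suppose that the map
$$\theta:E^r\to\bigoplus_{b=0}^{r-1}N_{mQ^b},\qquad
(\eta_a)_a\mapsto\Bigl(\sum_aw_a^{Q^b}\eta_a\Bigr)_b$$
has rank at most $T$. Then
$$\dim E\le T/r+\dim\ker(\Delta:N_0\to N_D).$$
\end{lem}
\begin{proof}
Let $E'$ be a complement in $E$ to $E\cap\ker\Delta$. It suffices to show that $\theta$ is injective on $(E')^r$. Suppose that $\theta$ kills $(\eta_a)_a$, with all $\eta_a\in E'$. Applying the adjugate of the matrix $(w_a^{Q^b})$, we find that $\Delta\eta_a=0$ for every $a$. Hence every $\eta_a$ is zero.
\end{proof}

We will apply the lemma with $Q=q$ and with $Q=p$. For $d$ large, we take
\begin{equation}\label{choice}
r:=\lfloor\log_Qd-3\log_Q\log d\rfloor.
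\end{equation}
With this choice, we have
\begin{equation}\label{sizes}
\frac1r=\frac1{\log_Qd}+O(\epsilon(d)),\qquad
D\le rQ^r=O\Bigl(\frac d{(\log d)^2}\Bigr).
\end{equation}

\begin{rmk}
For $Q$ a power of $p$, $\Delta$ is the determinant of Moore \cite{Mo}. Lemma \ref{criterion} is a quantitative version of the classical argument that $\F_Q$-independent fixed vectors of a $Q$-linear operator are linearly independent.
\end{rmk}

\section{Theorems on the Hasse--Witt operator}
In this section, $X$ is again arbitrary. Our goal is the following theorem.

\begin{thm}\label{extremal}
Let $X$ range over the hypersurfaces of degree $d$ in $\PP^{n+1}$ over $\F_q$. As $d\to\infty$, each of the two quantities
$$\max_X\ \max_{\lambda\in k^\times}\mu_\lambda(X),\qquad
\max_X\ \dim_{\F_p}H^{n+1}(X,\F_p)$$
is equal to
$$\frac{d^{n+1}}{(n+1)!\,\log_qd}\biggl(1+O\Bigl(\frac{\log\log d}{\log d}\Bigr)\biggr).$$
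\end{thm}

We begin with the upper bound.

\begin{prop}\label{upper}
For every $X$, every $\lambda\in k^\times$ and every integer $r\ge1$, we have
$$\mu_\lambda(X)\le h\Bigl(\frac1r+\frac{(n+1)rq^r}{d-1}\Bigr).$$
\end{prop}
\begin{proof}
In Lemma \ref{criterion}, take $K=k$, $Q=q$, $N_t=M_t$ and $E=\ker(\Phi-\lambda)$. For $\eta_0,\dots,\eta_{r-1}\in E$, we have
$$\sum_aw_a^{q^b}\eta_a=\lambda^{-b}\Phi^b\Bigl(\sum_aw_a\eta_a\Bigr).$$
So every component of $\theta$ is a linear function of the component $b=0$, and $\theta$ has rank at most $\dim M_m$. Now apply Lemma \ref{coherent}.
\end{proof}

For the lower bound, we use arrangements of hyperplanes. Let $S\subset k$ be a set of $d$ elements which is stable by $z\mapsto z^q$. Then
$$X_S:\quad\prod_{z\in S}\bigl(x_0+zx_1+\dots+z^{n+1}x_{n+1}\bigr)=0$$
is defined over $\F_q$. Let $W$ be the $k$-space with basis $(e_z)_{z\in S}$, and put $u:=\sum_ze_z$.

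\begin{lem}\label{arrangement}
For $X=X_S$, we have $M_0\cong\Lambda^{n+1}(W/ku)$, with $\Phi$ induced by the permutation $e_{z^q}\mapsto e_z$.
\end{lem}
\begin{proof}
Denote by $H_z$ the hyperplane over $k$ attached to $z$. Any $n+2$ of the linear forms are independent, again by Vandermonde. Hence $X\otimes k$ has simple normal crossings, and $H_I:=\bigcap_{z\in I}H_z$ is a projective space if $1\le\#I\le n+1$, and is empty if $\#I\ge n+2$. We have the resolution
$$0\to\sO_{X\otimes k}\to\bigoplus_{\#I=1}\sO_{H_I}\to\dots\to\bigoplus_{\#I=n+1}\sO_{H_I}\to0,$$
whose terms $\sO_{H_I}$ have no higher cohomology. Its complex of global sections is $W\to\Lambda^2W\to\dots\to\Lambda^{n+1}W$, in degrees $0$ to $n$, the differential being exterior product with $u$. This gives the isomorphism. The operator $\Phi$ is pullback by the $k$-morphism $(x_i)\mapsto(x_i^q)$, which carries $H_z$ onto $H_{z^q}$. So it acts on the complex by the stated permutation.
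\end{proof}

\begin{prop}\label{lower}
For every large $d$, there is a set $S$ with
$$\mu_1(X_S)\ge\frac{(d-(n+1)e)^{n+1}}{(n+1)!\,e},\qquad e:=\lceil\log_q(2d)\rceil.$$
\end{prop}
\begin{proof}
Write $d=se+t$ with $1\le t\le e$. There are at least $q^e/2\ge d$ elements of degree exactly $e$ over $\F_q$. So we may take for $S$ a disjoint union of $s$ Frobenius orbits $S_1,\dots,S_s$ of size $e$, and one further orbit of size $t$. Because of this further orbit, the $e_z$ with $z\in S_1\cup\dots\cup S_s$ remain independent in $W/ku$. Hence the vectors
$$e_{z_0}\wedge\dots\wedge e_{z_n},\qquad z_a\in S_{i_a},\quad i_0<\dots<i_n,$$
are independent in $\Lambda^{n+1}(W/ku)$. Their number is
$$\binom s{n+1}e^{n+1}\ge\frac{(se-ne)^{n+1}}{(n+1)!}\ge\frac{(d-(n+1)e)^{n+1}}{(n+1)!}.$$
The operator $\Phi$ permutes them, without signs, in orbits of size $e$. The sums over these orbits are independent fixed vectors.
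\end{proof}

We can now prove Theorem \ref{extremal}. By Lemma \ref{AS}, the second quantity is $\max_X\mu_1(X)$, which is at most the first. Proposition \ref{lower} bounds the second from below as required. Proposition \ref{upper}, with $r$ given by (\ref{choice}) for $Q=q$, bounds the first from above by $h/\log_qd+O(h\,\epsilon(d))$. Since $h=d^{n+1}/(n+1)!+O(d^n)$, the theorem follows.

\begin{rmk}
If $d\le q$, we may take $S\subset\F_q$, and then $\Phi$ is the identity. If $S=\F_{q^e}$ with $e$ a power of $p$, then $\Phi$ is unipotent, and $d=q^e$ is as large as we like. So even for fixed $q$, the algebraic multiplicity of the eigenvalue $1$ can equal $h$. Thus Theorem \ref{extremal} cannot be read off from the characteristic polynomial of $\Phi$, which is what the zeta function mod $p$ records \cite{Ka}.

Our extremal examples are singular. We do not know whether smooth hypersurfaces attain the same maximal order.
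\end{rmk}

\section{Determination of the size of the logarithmic cohomology}
In this section, $X$ is smooth. For $j\ge1$, the maps $\iota$ and $C$ go between two different spaces, and in general there is no operator to iterate. The Chain Lemma takes the place of iteration.

\begin{thm}\label{logthm}
For every smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$ over $\F_q$, and for $0\le j\le n$, we have
$$0\le\dim_{\F_p}H^{n-j}(X,\nu(j))-f\delta_j(X)\le\frac{h^{j,n-j}}{\log_qd}+O(d^{n+1}\epsilon(d)).$$
\end{thm}
\begin{proof}
Put $E:=\sG(\F_q)\subset V_0$. By (\ref{logseq}), the group $H^{n-j}(X,\nu(j))$ maps onto $E$. The kernel is a quotient of $H^{n-j-1}(X,\Omega^j)$, so has $\F_p$-dimension at most $f$. The first inequality now follows from Lemma \ref{chain}(i).

There are finitely many $X$ of each degree, so for the second inequality we may assume that $d$ is large. In Lemma \ref{criterion}, take $K=\F_p$, $Q=p$, $N_t=V_t$, and $r$ given by (\ref{choice}). Then $D\le d$. For $\eta_0,\dots,\eta_{r-1}\in E$ we have $C\eta_a=\iota\eta_a$, so (\ref{rules}) gives
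$$C\Bigl(\sum_aw_a^{p^b}\eta_a\Bigr)=\sum_aw_a^{p^b}\iota\eta_a=\iota\Bigl(\sum_aw_a^{p^{b-1}}\eta_a\Bigr)\qquad(1\le b<r).$$
In other words, $\theta$ takes its values in $K_r(m)$. By Lemma \ref{chain}(iii), its rank is at most $f(r\delta_j+h^{j,n-j}+2cDd^n)$. By Lemma \ref{mult}, the kernel of $\Delta$ on $V_0$ has $\F_p$-dimension at most $fcDd^n$. Therefore
$$\dim_{\F_p}E\le f\delta_j+\frac{fh^{j,n-j}}r+3fcDd^n.$$
We conclude by (\ref{sizes}), because $f/\log_pd=1/\log_qd$ and $h^{j,n-j}=O(d^{n+1})$.
\end{proof}

\begin{cor}
For $0\le j\le n$, we have
$$\dim_{\F_p}H^a(X,\nu(j))=\begin{cases}
f\delta_j+O(d^{n+1}/\log d)&\text{if }a=n-j,\\
f\delta_{n-j}+O(d^{n+1}/\log d)&\text{if }a=n-j+1,\\
O(1)&\text{otherwise.}\end{cases}$$
If $X$ is ordinary, all these groups have dimension $O(d^{n+1}/\log d)$.
\end{cor}
\begin{proof}
The first case is the theorem. The second follows from the first by Milne's duality \cite[\S1]{Mi}: on a smooth projective variety of dimension $n$ over a finite field, the finite groups $H^a(\nu(j))$ and $H^{n+1-a}(\nu(n-j))$ are dual to each other.

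For the third case, write $h^a$ for the dimension of $H^a$. From (\ref{cartier}) we get
$$h^a(Z^j)\le h^a(B^j)+h^{j,a},\qquad h^a(B^{j+1})\le h^{j,a}+h^{a+1}(Z^j).$$
By induction on $j$, we find $h^a(B^j)\le2j$ and $h^a(Z^j)\le2j+1$ whenever $a\ne n-j,n-j+1$. For such $a$ we also have $h^{j,a-1}\le1$. Now use (\ref{logseq}).
\end{proof}

We now turn to surfaces. Here $h^{1,1}=(2d^3-6d^2+7d)/3$, and $H^0(X,\Omega^1)=0$.

\begin{thm}\label{brauer}
For every smooth surface $X\subset\PP^3$ of degree $d$ over $\F_q$, we have
$$\#\Br(X)[p]=q^{\delta_1(X)+O(d^3/\log d)}.$$
If the Hasse--Witt operator of $X$ is invertible, then $\delta_1(X)=0$, and
$$\dim_{\F_p}\Br(X)[p]\le\frac{2d^3}{3\log_qd}+O(d^3\epsilon(d)).$$
\end{thm}
\begin{proof}
The sequence $0\to\G_m\xrightarrow{p}\G_m\to\nu(1)\to0$ gives
$$0\to\Pic(X)/p\to H^1(X,\nu(1))\to\Br(X)[p]\to0.$$
It also shows that $\Pic(X)[p]=0$, because $H^0(X,\nu(1))\subset H^0(X,\Omega^1)=0$. So $\Pic(X)/p$ has dimension $\rho$, the rank of the finitely generated group $\Pic(X)$. By Theorem \ref{logthm}, the first assertion follows once we know that $\rho=O(d^3/\log d)$.

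For this we use the standard explicit formula argument, as in Brumer \cite{Br}. Let $qu_1,\dots,qu_{b_2}$ be the eigenvalues of Frobenius on $H^2(X\otimes k,\Q_\ell)$, $\ell\ne p$. Here $b_2\le d^3$, each $|u_i|=1$ by \cite{De-Weil}, and at least $\rho$ of the $u_i$ are $1$. Put $P_s:=\sum_iu_i^s$. From
$$1+q^sP_s+q^{2s}=\#X(\F_{q^s})\le\#\PP^3(\F_{q^s}),$$
we see that $P_s$ is real and at most $1+q^{2s}$. With $R:=\lfloor\log_qd\rfloor$, we get
$$R^2\rho\le\sum_i|1+u_i+\dots+u_i^{R-1}|^2=Rb_2+2\sum_{s=1}^{R-1}(R-s)P_s\le Rd^3+2R^2d^2,$$
as required.

For the second assertion, use $0\to\sO\to F_\star\sO\to B^1\to0$. As $H^1(X,\sO)=0$, the group $H^1(X,B^1)$ is the kernel of $F$ on $H^2(X,\sO)$. This vanishes if $\Phi=F^f$ is invertible. Then $\delta_1=0$ by (\ref{deltabound}), and we apply Theorem \ref{logthm} once more.
\end{proof}

The term $\delta_1(X)$ cannot be absorbed into the error term.

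\begin{prop}\label{fermat}
There is a constant $c_p>0$ such that, for all large $d$ prime to $p$, the Fermat surface $X:\sum_ix_i^d=0$ has $\delta_1(X)\ge c_pd^3$. In particular, $\dim_{\F_p}\Br(X)[p]$ is asymptotic to $f\delta_1(X)$.
\end{prop}
\begin{proof}
We may compute $\delta_1$ over $k$. The group $\mu_d^4$ acts on $X$. We label its characters by $a\in(\Z/d)^4$, in such a way that the \v Cech class $\prod x_i^{-a_i}$ in $H^2(X,\sO)=H^3(\PP^3,\sO(-d))$ has character $a$. If all $a_i\ne0$ and $\sum a_i=0$, write $|a|\in\{1,2,3\}$ for the sum of the fractional parts of the $a_i/d$. Then $H^2(X,\sO)$ is the sum of the characters with $|a|=1$, and $U:=H^1(X,\Omega^1)$ is the sum of the trivial character and of those with $|a|=2$, each taken once. Indeed, this holds in characteristic zero \cite{Sh}, the Hodge cohomology is locally free in families \cite{De-CI}, and $d$ is prime to $p$.

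Put $V:=H^1(X,Z^1)$, and denote isotypic parts by subscripts. The $a$-part of $H^2(X,F_\star\sO)$ is the $pa$-part of $H^2(X,\sO)$. So if $|pa|\ne1$, we have $H^1(B^1)_a\cong H^2(\sO)_a$ and $H^2(B^1)_a=0$. The exact sequence
$$0\to H^1(B^1)\to V\to U\to H^2(B^1)$$
then shows that $\dim V_a=1$ whenever $|a|\le2$ and $|pa|\ge2$. Moreover, $C$ maps $V_a$ to $U_a$, and $\iota$ maps $V_a$ to $U_{pa}$.

Say that $a$ is \emph{rising} if, for some $s\ge0$,
$$|a|=1,\qquad|p^ta|=2\ \ (1\le t\le s),\qquad|p^{s+1}a|=3.$$
In this case, $\iota-C$ maps $\bigoplus_{t=0}^sV_{p^ta}$, of dimension $s+1$, to $\bigoplus_{t=1}^sU_{p^ta}$, of dimension $s$. The characters $p^ta$ which occur here, as $a$ and $t$ vary, are all distinct: we recover $a$ and $t$ by dividing by $p$ until we first reach a character with $|\cdot|=1$. Hence $\delta_1$ is at least the number of rising characters.

Put $P:=p$ if $p$ is odd, and $P:=4$ if $p=2$. Fix a small $\tau>0$, and consider the point
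$$y:=\bigl(1-3/P+3\tau,\ 1/P-\tau,\ 1/P-\tau,\ 1/P-\tau\bigr)$$
of the open simplex $\{y_i>0,\ \sum y_i=1\}$. The fractional parts of the coordinates of $Py$ are nonzero and add up to $3$. If $p=2$, those of $2y$ are nonzero and add up to $2$. These conditions hold on a neighbourhood of $y$ in the simplex. For large $d$, this neighbourhood contains at least $c_pd^3$ points $a/d$, and each such $a$ is rising. The last assertion follows from Theorem \ref{brauer}.
\end{proof}

\begin{rmk}
For Fermat surfaces over a fixed finite field, Griffon \cite{Gr} found the asymptotic size of the order of the Brauer group times the regulator. The idea of measuring the $p$-part of a Tate--Shafarevich group by the dimension of a unipotent group is due to Ulmer \cite{Ul}. That dimension governs the growth when the variety is fixed and the ground field is extended, as in (\ref{points}). Theorems \ref{logthm} and \ref{brauer} show that the $\delta_j$ also govern the mod $p$ cohomology over the fixed field $\F_q$, up to $O(d^{n+1}/\log d)$, uniformly in $X$.
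\end{rmk}

\end{document}
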